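# Embeddings of uniform Roe algebras of arbitrary rank, and the universality of the free group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Braga, Farah and Vignati proved that an injective coarse map $X\to Y$ induces an embedding $C^*_u(X)\to C^*_u(Y)$, and they proved a partial converse for compact preserving embeddings. We improve both directions. We show that $C_u^*(X)$ embeds into $C^*_u(\mathbb F_2)$ if and only if $X$ has property A. We also show that every embedding into the uniform Roe algebra of a property A space yields a multivalued injective coarse map. For compact preserving embeddings we obtain a strictly stronger conclusion than theirs under their original hypothesis. It follows that embeddings respect volume growth of graphs but not asymptotic dimension.

## 1. Introduction

A *space* is a nonempty metric space $X$ with $N_X(r):=\sup_x|B(x,r)|<\infty$ for all $r$, where balls are closed. The uniform Roe algebra $C^*_u(X)$ is the norm closure of the finite propagation operators on $\ell_2(X)$. The matrix unit $e_{xx'}$ sends $\delta_{x'}$ to $\delta_x$. A map $f$ is *coarse* if $\sup\{d(f(x),f(x')):d(x,x')\le r\}<\infty$ for all $r$.

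An *embedding* $\Phi:C_u^*(X)\to C^*_u(Y)$ is an injective $*$-homomorphism. Its *rank* is the rank of $\Phi(e_{xx})$, which does not depend on $x$. Thus $\Phi$ preserves compact operators exactly when its rank is finite.

We write (G) for the following hypothesis of [BFV], which is implied by property A.

> **(G)** For every sparse subspace $Y'\subseteq Y$, all ghost projections in $C^*_u(Y')$ are compact.

Here *sparse* means a disjoint union of finite sets whose mutual distances tend to infinity. A *ghost* is an operator whose matrix entries tend to zero at infinity.

### Previous results

The main theorem of Braga, Farah and Vignati [BFV, Theorem 1.2] has two parts.

1. An injective coarse map $X\to Y$ induces an embedding $C_u^*(X)\to C_u^*(Y)$.
2. If $Y$ satisfies (G) and there is an embedding of finite rank, then $X$ has a finite partition each of whose pieces admits an injective coarse map to $Y$.

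They deduce that a finite rank embedding forces $\operatorname{asdim}X\le\operatorname{asdim}Y$.

In rank one they obtain a uniformly finite-to-one coarse map $X\to Y$ [BFV, Theorem 5.4]. Zhang [Z] recently improved this to an injective coarse map. For embeddings with hereditary range, which have rank one, he obtains an injective coarse embedding and shows that some hypothesis on $Y$ is needed. Isomorphism rigidity holds with no hypothesis [B+, V].

Much less was known in infinite rank. Property A passes from $Y$ to $X$ by Sako's theorem [S]. If $Y$ has property A, then [BFV, §5.3] constructs a uniformly finite-to-one map $X\to Y$, but with no coarseness. Problems 8.1–8.4 of [BFV] ask the following, and to my knowledge they have remained open.

- **8.1.** Do arbitrary embeddings respect (1) asymptotic dimension, and (2) finite decomposition complexity (FDC)?
- **8.2.** Does the conclusion of part 2 hold for arbitrary embeddings, at least when $Y$ has property A?
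- **8.3.** Can a finite rank embedding exist without a uniformly finite-to-one coarse map $X\to Y$?
- **8.4.** Can every embedding be cut down to one of rank one, or of finite rank?

### New results

**Theorem A.** *A space $X$ has property A if and only if $C^*_u(X)$ embeds into $C^*_u(\mathbb F_2)$. In that case the embedding can be chosen to be the restriction of a unital normal $*$-homomorphism $\mathcal B(\ell_2(X))\to\mathcal B(\ell_2(\mathbb F_2))$ that maps $\ell_\infty(X)$ into $\ell_\infty(\mathbb F_2)$.*

This is a coarse analogue of Kirchberg's $\mathcal O_2$-embedding theorem [KP]. It does not follow formally from that theorem, since $C_u^*(X)$ is nonseparable for infinite $X$. A different collapse of dimension, $\dim_{\rm nuc}C_u^*(X)\le1$ under property A, was recently proved in [GLZZ]. We use neither result.

Write $d_H$ for the Hausdorff distance.

**Theorem B.** *Let $\Phi:C^*_u(X)\to C^*_u(Y)$ be an embedding of rank $k\in\{1,2,\dots,\infty\}$. If $k<\infty$, assume that $Y$ satisfies (G). If $k=\infty$, assume that $Y$ has property A. Then there are pairwise disjoint sets $Y_x\subseteq Y$, $x\in X$, with $|Y_x|=k$ and*
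$$\sup\{d_H(Y_x,Y_{x'}):d(x,x')\le r\}<\infty\qquad\text{for every }r.$$
*If $k<\infty$, one can moreover write $Y_x=\{f_1(x),\dots,f_k(x)\}$ so that:*

*(a) for every $r$ there is $s$ such that, whenever $d(x,x')\le r$, some permutation $\sigma$ satisfies $d(f_i(x),f_{\sigma(i)}(x'))\le s$ for all $i$;*

*(b) $X$ has a finite partition on each piece of which all the injective maps $f_i$ are coarse.*

The case $k=1$ is due to Zhang. Part (b), for the single map $f_1$, is the conclusion of [BFV, Theorem 1.2(2)].

Theorem B is strictly stronger than that conclusion. For example, let $X=\mathbb N$ and $Y=\mathbb N\cap\bigcup_n[(2n)^2,(2n+1)^2)$. Both $Y$ and $X\setminus Y$ admit injective coarse maps to $Y$, so the old conclusion holds. But $\mathbb N$ admits no such map, so part (1) of the next corollary excludes embeddings of every rank.

**Corollary C.**

1. *Let $X$ be a tree of bounded degree and let $Y$ have property A. Then $C_u^*(X)$ embeds into $C_u^*(Y)$ if and only if there is an injective coarse map $X\to Y$.*
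2. *Let $Y$ have property A. Then $C_u^*(Y)$ contains a copy of $C_u^*(X)$ for every property A space $X$ if and only if there is an injective coarse map $\mathbb F_2\to Y$.*
3. *Let $X,Y$ be arbitrary connected graphs of bounded degree. If $C_u^*(X)$ embeds into $C_u^*(Y)$, then there is $C$ with $N_X(n)\le N_Y(Cn)$ for all $n\in\mathbb N$. In particular, $C_u^*(\mathbb Z^m)$ embeds into $C_u^*(\mathbb Z^n)$ if and only if $m\le n$.*

Multivalued maps cannot be avoided in Theorem B, even in rank two.

**Theorem D.** *There are spaces $X,Y$ of asymptotic dimension at most one with a unital rank two embedding $C_u^*(X)\to C_u^*(Y)$ but no uniformly finite-to-one coarse map $X\to Y$.*

These results answer the problems above as follows.

By Theorem A, the uniform Roe algebras of $\mathbb Z^2$ and $\mathbb Z\wr\mathbb Z$ embed into that of $\mathbb F_2$. The asymptotic dimensions are $2$, $\infty$ and $1$, so Problem 8.1(1) has a negative answer. So does Problem 8.2, because its conclusion implies $\operatorname{asdim}X\le\operatorname{asdim}Y$ [BFV, proof of Corollary 1.3].

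Theorem D gives the example requested in Problem 8.3. Both forms of Problem 8.4 have negative answers: the pair in Theorem D admits no rank one embedding, and the pair $(\mathbb Z^2,\mathbb F_2)$ admits no finite rank embedding.

We do not decide Problem 8.1(2). However, $\mathbb F_2$ has FDC and FDC implies property A [GTY]. So Theorem A shows that this problem is equivalent to asking whether every space with property A has FDC.

## 2. Conventions and quoted results

We write $a_{xx'}=\langle a\delta_{x'},\delta_x\rangle$, and $\chi_A$ denotes the projection onto $\ell_2(A)$.

We use the Schur test in the following form. Suppose that $(p_x)_{x\in X}$ are pairwise orthogonal projections, that $b(x,x')=p_xb(x,x')p_{x'}$, and that $b(x,x')=0$ for $d(x,x')>r$. Then
$$\Big\|\sum_{x,x'}b(x,x')\Big\|\le N_X(r)\sup_{x,x'}\|b(x,x')\|.\tag{2.1}$$

A space $X$ has *property A* if for all $r,\varepsilon>0$ there are $R$ and nonnegative unit vectors $\xi_x\in\ell_2(B(x,R))$ with $\|\xi_x-\xi_{x'}\|\le\varepsilon$ whenever $d(x,x')\le r$. See [T] for this standard formulation.

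A bounded set of operators on $\ell_2(Y)$ is *equi-approximable* if for every $\varepsilon>0$ there is $s$ such that each member is within $\varepsilon$ of an operator of propagation at most $s$. This property is preserved by sums, products and multiplication by bounded scalars.

Besides Hall's marriage theorem and basic facts about asymptotic dimension, we use two published results.

**Fact 2.1** ([STY, Theorem 5.3], [S]). *A space $X$ has property A if and only if $C_u^*(X)$ is nuclear, if and only if $C_u^*(X)$ is exact.*

**Fact 2.2** ([BFV2, Theorem 1.3]). *Let $Y$ satisfy (G), and let $\mathcal P\subseteq C_u^*(Y)$ be an equi-approximable set of nonzero finite rank projections. Then there is $s$ such that each $p\in\mathcal P$ satisfies $\|p\xi\|\ge1/2$ for some unit vector $\xi$ with support of diameter at most $s$. Consequently $\inf_{p\in\mathcal P}\max_y p_{yy}>0$.*

## 3. Proof of Theorem A

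If $C_u^*(X)$ embeds into the nuclear algebra $C_u^*(\mathbb F_2)$, then it is exact. So $X$ has property A by Fact 2.1.

For the converse, we construct projections $P^n_x\in C_u^*(\mathbb F_2)$ that vary more and more slowly in $x$ as $n\to\infty$. We connect consecutive families by slowly varying partial isometries, and obtain matrix units in the limit.

This pattern of existence, uniqueness and intertwining is that of [KP]. The projections are modelled on the scaling elements of Blackadar and Cuntz [BC]. The next lemma is an explicit instance of Cuntz's principle [C] that full properly infinite projections with the same $K_0$-class are equivalent.

**Lemma 3.1.** *Let $v,w$ be isometries on a Hilbert space $H$, and put $P=1-vv^*$ and $Q=1-ww^*$. Let $e$ be a projection with $v-1=e(v-1)e$ and $w-1=e(w-1)e$. Suppose that $a,b\in\mathcal B(H)$ satisfy*
$$a^*ae=b^*be=e,\qquad Pa=a,\qquad Qb=b.$$
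*Define*
$$V=Q+b(v-1)b^*,\qquad W=P+a(w-1)a^*,\qquad u=aV^*+Wb^*.$$
*Then $u^*u=Q$ and $uu^*=P$.*

*Proof.* We have $P,Q\le e$. The map $t\mapsto btb^*$ is a $*$-homomorphism from $e\mathcal B(H)e$ to $Q\mathcal B(H)Q$. Therefore
$$V^*V=Q+b(v^*v-1)b^*=Q,\qquad VV^*=Q+b(vv^*-1)b^*=Q-bPb^*.$$
Similarly $W^*W=P$ and $WW^*=P-aQa^*$.

Since $V^*=eV^*$, the operator $aV^*$ is a partial isometry with initial projection $Q-bPb^*$ and final projection $aQa^*$. Likewise $Wb^*$ is a partial isometry with initial projection $bPb^*$ and final projection $P-aQa^*$. The initial projections are orthogonal with sum $Q$, and the final projections are orthogonal with sum $P$. ∎

### Step 1. Spreading $X$ over the free group

Give $\mathbb F_2$ its right invariant word metric, so that left translation $\lambda_g$ has propagation $|g|$. Choose a subgroup $G\le\mathbb F_2$ freely generated by infinitely many elements $\alpha,\beta,g_1,g_2,\dots$.

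For each integer $n\ge1$, the graph joining distinct points of $X$ at distance at most $n$ has bounded degree. Its edge set is therefore a finite union of matchings, and each matching defines an involution of $X$. List all these involutions, for all $n$, as $\sigma_1,\sigma_2,\dots$, padding with the identity if necessary.

Let $G$ act on $X$, with $g_i$ acting as $\sigma_i$ and with $\alpha,\beta$ acting trivially. For $z,y\in X$ we can choose $g(z,y)\in G$ sending $y$ to $z$, in such a way that $\{g(z,y):d(z,y)\le L\}$ is finite for every $L$.

The left action of $G$ on $\mathbb F_2$ is free, so there is an equivariant map $\kappa:\mathbb F_2\to X$. It is onto because $G$ is transitive on $X$. Put
$$p_x=\chi_{\kappa^{-1}(x)},\qquad p_A=\sum_{x\in A}p_x\quad(A\subseteq X).$$
The projections $p_x$ are nonzero and sum to $1$. They satisfy $\lambda_gp_x=p_{gx}\lambda_g$ for $g\in G$.

The free group $\Gamma=\langle\alpha,\beta\rangle$ has the classical paradoxical decomposition
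$$\Gamma=A_1\sqcup A_2\sqcup A_3\sqcup A_4=A_1\sqcup\alpha A_2=A_3\sqcup\beta A_4.$$
Here $A_3$ and $A_4$ consist of the reduced words beginning with $\beta$ and with $\beta^{-1}$, respectively. The set $A_1$ consists of the words beginning with $\alpha$ together with all $\alpha^{-m}$, $m\ge0$, and $A_2$ is the rest.

Multiplying on the right by a set of coset representatives gives such a decomposition of $\mathbb F_2$, which we denote by the same letters. Then
$$S_1=\chi_{A_1}+\chi_{A_2}\lambda_\alpha^*,\qquad S_2=\chi_{A_3}+\chi_{A_4}\lambda_\beta^*$$
are finite propagation isometries with $S_1S_1^*+S_2S_2^*=1$. They commute with every $p_x$.

Put $T^0_z=p_z$. For $L>0$, enumerate $B(z,L)=\{y_0,\dots,y_m\}$ and put
$$T_z^L=\sum_{j=0}^m S_1^jS_2\,\lambda_{g(z,y_j)}\,p_{y_j}.$$
The isometries $S_1^jS_2$ have pairwise orthogonal ranges, and $m<N_X(L)$. Hence, for every $L\ge0$,
$$p_zT_z^L=T^L_z,\qquad (T_z^L)^*T_z^L=p_{B(z,L)},\qquad \sup_z\operatorname{prop}(T^L_z)<\infty.\tag{3.1}$$

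For finitely supported $\eta\in\ell_2(X)$ define
$$J^L(\eta)=\sum_z\eta(z)T_z^L,\qquad D^L(\eta)=\sum_{y\in X}\|\chi_{X\setminus B(y,L)}\eta\|\,p_y.$$
By (3.1),
$$J^L(\eta)^*J^L(\eta)=\sum_z|\eta(z)|^2p_{B(z,L)}=\sum_{y\in X}\|\chi_{B(y,L)}\eta\|^2p_y.\tag{3.2}$$
Thus $J^L(\eta)^*J^L(\eta)+D^L(\eta)^2=\|\eta\|^2\,1$. Both $J^L$ and $D^L$ are $1$-Lipschitz in $\eta$. The propagation of $J^L(\eta)$ is bounded independently of $\eta$, and $D^L(\eta)$ is diagonal.

### Step 2. Slowly varying projections

Assume that $X$ has property A. Put $R_0=0$ and $\xi_x^0=\delta_x$. For $n\ge1$ choose $R_n\ge R_{n-1}$ and unit vectors $\xi^n_x\in\ell_2(B(x,R_n))$ such that
$$\|\xi^n_x-\xi^n_{x'}\|\le2^{-n}\quad\text{whenever }d(x,x')\le n.\tag{3.3}$$
Define
$$v^n_x=S_1J^{2R_n}(\xi^n_x)+D^{2R_n}(\xi^n_x),\qquad P^n_x=1-v_x^n(v_x^n)^*.$$

Abbreviate $J=J^{2R_n}(\xi^n_x)$ and $D=D^{2R_n}(\xi^n_x)$. We have $J=p_{B(x,R_n)}J$. We also have $Dp_{B(x,R_n)}=0$, since $B(x,R_n)\subseteq B(y,2R_n)$ for $y\in B(x,R_n)$. Hence $DS_1J=0$, and
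$$(v^n_x)^*v^n_x=J^*J+D^2=1.$$
So $v^n_x$ is an isometry and $P_x^n$ is a projection.

If $y\notin B(x,3R_n)$, then $Jp_y=p_yJ=0$ and $Dp_y=p_y$. Therefore
$$v^n_x-1=p_{B(x,3R_n)}\,(v^n_x-1)\,p_{B(x,3R_n)}.\tag{3.4}$$
Since $S_1^*S_2=0$ and $Dp_{B(x,R_n)}=0$, we have $(v^n_x)^*S_2p_{B(x,R_n)}=0$. That is,
$$P^n_x\,S_2p_{B(x,R_n)}=S_2p_{B(x,R_n)}.\tag{3.5}$$
At level zero, $v^0_x=S_1p_x+1-p_x$ and $P^0_x=S_2S_2^*p_x$.

### Step 3. Connecting consecutive levels

Fix $n\ge0$ and $x\in X$, and put $L=4R_{n+1}$. We apply Lemma 3.1 to
$$v=v^n_x,\quad w=v^{n+1}_x,\quad e=p_{B(x,3R_{n+1})},\quad a=S_2J^L(\xi^n_x),\quad b=S_2J^L(\xi_x^{n+1}).$$
The hypotheses on $v,w$ follow from (3.4). If $y\in B(x,3R_{n+1})$, then $B(y,L)$ contains the supports of $\xi^n_x$ and $\xi^{n+1}_x$. So (3.2) gives $a^*ae=b^*be=e$. Finally, (3.5) gives $P^n_xa=a$ and $P_x^{n+1}b=b$.

We obtain operators $u^n_x$ with
$$(u^n_x)^*u^n_x=P^{n+1}_x,\qquad u^n_x(u^n_x)^*=P^n_x.$$

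The operator $u^n_x$ is one fixed $*$-polynomial evaluated at the four contractions $v,w,a,b$. This has two consequences. First, $\sup_x\operatorname{prop}(u^n_x)<\infty$ for each $n$. Second, by (3.3), each of the four contractions changes by at most $2\cdot 2^{-n}$ when $x$ moves by at most $n$. So there is an absolute constant $C$ such that
$$\|u^n_x-u^n_{x'}\|\le C2^{-n},\qquad\|P^n_x-P^n_{x'}\|\le C2^{-n}\qquad\text{whenever }d(x,x')\le n.\tag{3.6}$$

### Step 4. Matrix units

Put $U^0_x=S_2^*p_x$ and $U^{n+1}_x=U^n_xu^n_x$. By induction,
$$(U^n_x)^*U^n_x=P^n_x,\qquad U^n_x(U^n_x)^*=p_x.$$
Let $E^n(x,x')=U^n_x(U^n_{x'})^*$. Then $E^n(x,x')=p_xE^n(x,x')p_{x'}$. For fixed $n$, the propagation of these operators is bounded independently of $x,x'$.

Since $U^n_xP^n_x=U^n_x$, we have
$$E^{n+1}(x,x')-E^n(x,x')=U^n_xu^n_x\,(u^n_{x'}-u^n_x)^*\,(U^n_{x'})^*,$$
$$E^n(x,x')E^n(x',x'')-E^n(x,x'')=U^n_x\,(P^n_{x'}-P^n_x)\,(U^n_{x''})^*.$$
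By (3.6) and the first identity, $E^n(x,x')$ converges in norm to an operator $E(x,x')$, and
$$\|E(x,x')-E^n(x,x')\|\le 2C\,2^{-n}\quad\text{whenever }d(x,x')\le n.\tag{3.7}$$
By (3.6) and the second identity, $E(x,x')E(x',x'')=E(x,x'')$. Also $E(x,x')^*=E(x',x)$ and $E(x,x)=p_x$. So the $E(x,x')$ form a system of matrix units whose diagonal sums to $1$.

### Step 5. The embedding

Fix $x_0\in X$. The formula $\Omega(\delta_x\otimes\zeta)=E(x,x_0)\zeta$ defines a unitary
$$\Omega:\ell_2(X)\otimes\operatorname{ran}p_{x_0}\to\ell_2(\mathbb F_2).$$
Put $\Phi(c)=\Omega(c\otimes1)\Omega^*$. This is an injective unital normal $*$-homomorphism on $\mathcal B(\ell_2(X))$, with
$$p_x\Phi(c)p_{x'}=c_{xx'}E(x,x').$$
In particular $\Phi(f)=f\circ\kappa$ for $f\in\ell_\infty(X)$.

Suppose that $c$ has propagation at most $r$, and let $n\ge r$. The operator $\sum_{x,x'}c_{xx'}E^n(x,x')$ is bounded by (2.1), and it has finite propagation on $\mathbb F_2$. By (2.1) and (3.7), its distance from $\Phi(c)$ is at most $2C\,N_X(r)\|c\|\,2^{-n}$. Letting $n\to\infty$ gives $\Phi(c)\in C^*_u(\mathbb F_2)$. Hence $\Phi(C_u^*(X))\subseteq C_u^*(\mathbb F_2)$. ∎

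## 4. Proof of Theorem B

In this section $\Phi:C_u^*(X)\to C_u^*(Y)$ is an embedding and $p_x=\Phi(e_{xx})$. The first two lemmas need no hypothesis on $Y$.

### 4.1. Two general lemmas

The first lemma is a known type of argument. It combines the Baire category method of [BF, Lemma 4.9] with the almost disjoint families used in [BFV, §4]; see also [B+2]. We include a proof.

**Lemma 4.1.** *Fix $r$. Let $\mathcal A$ be the set of finitely supported matrices over $X$ with propagation at most $r$ and entries of modulus at most $1$. Then $\Phi(\mathcal A)$ is equi-approximable.*

*Proof.* The set $\mathcal A$ is bounded by (2.1). Let $\nu_s(b)$ be the distance from $b$ to the operators of propagation at most $s$. These operators form a subspace that is closed in the weak operator topology, and closed balls are compact in that topology. So the seminorm $\nu_s$ is weakly lower semicontinuous.

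Suppose the lemma fails. Then there is $\varepsilon>0$ with $\sup_{a\in\mathcal A}\nu_s(\Phi(a))>4\varepsilon$ for all $s$.

For a finite set $F\subseteq X$, the operators $a-\chi_{X\setminus F}a\chi_{X\setminus F}$, $a\in\mathcal A$, form a bounded subset of a finite dimensional space. Hence $\nu_s\circ\Phi\to0$ uniformly on them. We can therefore choose inductively pairwise disjoint finite sets $F_n$ and elements $a_n=\chi_{F_n}a_n\chi_{F_n}\in\mathcal A$ with
$$\nu_n(\Phi(a_n))>3\varepsilon.$$

For $M\subseteq\mathbb N$ consider the projection
$$q_M=\Phi(\chi_{\bigcup_{n\in M}F_n})-\sum_{n\in M}\Phi(\chi_{F_n}).$$
It is unchanged by finite modifications of $M$. So $q_Mq_{M'}=0$ whenever $M\cap M'$ is finite. There is an uncountable almost disjoint family of infinite subsets of $\mathbb N$, and $\ell_2(Y)$ is separable. Hence $q_M=0$ for some infinite $M$.

For $L\subseteq M$ let $a_L=\sum_{n\in L}a_n\in C_u^*(X)$. Since $q_M=0$,
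$$\Phi(a_L)=\Phi(a_L)\sum_{n\in M}\Phi(\chi_{F_n})=\sum_{n\in L}\Phi(a_n).$$
The right side is a bounded block diagonal sum, so it depends strongly continuously on $L\in\{0,1\}^M$.

The sets $\{L:\nu_s(\Phi(a_L))\le\varepsilon\}$, $s\in\mathbb N$, are thus closed, and they cover $\{0,1\}^M$. By Baire's theorem one of them has nonempty interior. For every large $n\in M$, it contains two sets that differ exactly in $n$. This gives $\nu_s(\Phi(a_n))\le2\varepsilon$, a contradiction once $n\ge s$. ∎

The next lemma extends to arbitrary rank Zhang's combination of sign averaging with Hall's theorem [Z]. For earlier uses of Hall's theorem in this subject, see [WW, BFV, V].

**Lemma 4.2.** *Suppose that $0<c\le1$ and that sets $B_x\subseteq Y$ satisfy $\chi_{B_x}p_x\chi_{B_x}\ge c\chi_{B_x}$ for all $x\in X$. Then there are $R$ and an injection*
$$\iota:\{(x,y):x\in X,\ y\in B_x\}\to Y$$
*with $d(\iota(x,y),y)\le R$ for all $(x,y)$.*

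*Proof.* By Lemma 4.1, there is $s$ such that each unitary $u_F=1-2\Phi(\chi_F)$, with $F$ finite, is within $c/8$ of an operator of propagation at most $s$. If $h:Y\to[0,1]$ is $(1/R)$-Lipschitz, then (2.1) gives
$$\|[h,u_F]\|\le c/4+2sN_Y(s)/R.$$
Fix $R$ so that the right side is at most $c/2$.

Let $I$ be a nonempty finite set of pairs $(x,y)$ with $y\in B_x$. Let $F$ and $A$ be its sets of first and second coordinates, and let $I_x=\{y:(x,y)\in I\}$. Put
$$h=\max\{0,\,1-d(\cdot,A)/R\}.$$
The average of $u_{F'}hu_{F'}$ over all $F'\subseteq F$ is
$$h'=\sum_{x\in F}p_xhp_x+(1-\Phi(\chi_F))\,h\,(1-\Phi(\chi_F)),$$
and $\|h-h'\|\le c/2$.

We have $p_xhp_x\ge p_x\chi_{I_x}p_x$. The latter operator has the same nonzero eigenvalues as $\chi_{I_x}p_x\chi_{I_x}$, so it has $|I_x|$ eigenvalues that are at least $c$. The $p_x$ are orthogonal. Hence $\langle h'\zeta,\zeta\rangle\ge c\|\zeta\|^2$ on a subspace of dimension $|I|$.

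The operator $h$ is injective on this subspace, so
$$\Big|\bigcup_{(x,y)\in I}B(y,R)\Big|\ge\operatorname{rank}h\ge|I|.$$
Hall's theorem for families of finite sets now gives $\iota$. ∎

### 4.2. Finite rank

Assume that $k<\infty$ and that $Y$ satisfies (G). In place of one large matrix coefficient for each $x$, we find a large $k\times k$ minor.

Put $q^1_x=p_x$. This family is equi-approximable by Lemma 4.1. Suppose that $i\le k$ and that $(q^i_x)_x$ is an equi-approximable family of projections of rank $k-i+1$. Fact 2.2 gives $\gamma_i>0$ and points $y_i(x)$ with $\|q^i_x\delta_{y_i(x)}\|\ge\gamma_i$ for all $x$. Writing $y=y_i(x)$, put
$$\zeta^i_x=\frac{q^i_x\delta_y}{\|q^i_x\delta_y\|},\qquad q^{i+1}_x=q^i_x-\frac{q^i_xe_{yy}q^i_x}{\|q^i_x\delta_y\|^2}.$$
Then $q^{i+1}_x$ is the projection onto $\operatorname{ran}q^i_x\ominus\mathbb C\zeta^i_x$, and it annihilates $\delta_y$. The formula shows that $(q_x^{i+1})_x$ is equi-approximable, so the induction continues.

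The vectors $\zeta^1_x,\dots,\zeta_x^k$ form an orthonormal basis of $\operatorname{ran}p_x$. The matrix $(\zeta^j_x(y_i(x)))_{i,j}$ is triangular, and its $i$-th diagonal entry is at least $\gamma_i$. So its determinant is at least $\gamma:=\gamma_1\cdots\gamma_k$. In particular $y_1(x),\dots,y_k(x)$ are distinct.

Fix $x_0\in X$ and an orthonormal basis $\omega_1,\dots,\omega_k$ of $\operatorname{ran}p_{x_0}$. Define
$$M_x=\big(\langle\Phi(e_{xx_0})\omega_j,\delta_{y_i(x)}\rangle\big)_{i,j}.$$
The vectors $\Phi(e_{xx_0})\omega_j$ form another orthonormal basis of $\operatorname{ran}p_x$. Therefore
$$\|M_x\|\le1,\qquad|\det M_x|\ge\gamma,\qquad (M_xM_{x'}^*)_{ij}=\Phi(e_{xx'})_{y_i(x),\,y_j(x')}.\tag{4.1}$$

It follows that $M_xM_x^*\ge\gamma^2 1$. So Lemma 4.2 applies to $B_x=\{y_1(x),\dots,y_k(x)\}$. Put $f_i(x)=\iota(x,y_i(x))$. The points $f_i(x)$ are distinct for distinct pairs $(i,x)$, and $d(f_i(x),y_i(x))\le R$. It therefore suffices to prove (a) and (b) for the maps $y_i$.

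By Lemma 4.1 and (4.1), for all $r,\varepsilon>0$ there is $s$ such that
$$d(x,x')\le r\ \text{ and }\ |(M_xM^*_{x'})_{ij}|\ge\varepsilon\quad\Longrightarrow\quad d(y_i(x),y_j(x'))\le s.\tag{4.2}$$

The matrix $M_xM_{x'}^*$ has determinant of modulus at least $\gamma^2$ and entries of modulus at most $1$. Expanding the determinant, we find a permutation $\sigma$ with
$$|(M_xM_{x'}^*)_{i,\sigma(i)}|\ge\gamma^2/k!\qquad\text{for all }i.$$
By (4.2), this proves (a), and hence the bound on Hausdorff distances.

The unit ball of the $k\times k$ matrices is compact. So $X$ has a finite partition such that $\|M_x-M_{x'}\|\le\gamma^2/2$ whenever $x,x'$ lie in the same piece. For such $x,x'$, every diagonal entry of $M_xM_{x'}^*$ has modulus at least $\gamma^2/2$. By (4.2), this proves (b).

### 4.3. Infinite rank

Assume that $k=\infty$ and that $Y$ has property A. We first find $\theta>0$ such that the sets
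$$Z_x=\{y\in Y:(p_x)_{yy}\ge\theta\}$$
satisfy
$$\|\chi_{Z_x}\zeta\|^2\ge\tfrac12\|\zeta\|^2\qquad\text{for all }x\in X,\ \zeta\in\operatorname{ran}p_x.\tag{4.3}$$

By Lemma 4.1, there is $r_0$ such that each $p_x$ is within $1/16$ of an operator $b_x$ of propagation at most $r_0$. Choose $R_0$ and nonnegative unit vectors $\xi_y\in\ell_2(B(y,R_0))$ with
$$\|\xi_y-\xi_{y'}\|\le\frac1{16N_Y(r_0)}\qquad\text{for }d(y,y')\le r_0.$$

Define $\Theta(a)_{yy'}=\langle\xi_y,\xi_{y'}\rangle a_{yy'}$. The map $\Theta$ is contractive, since $\Theta(a)$ is the compression of $a\otimes1$ by the isometry $\delta_y\mapsto\delta_y\otimes\xi_y$. By (2.1), $\|\Theta(b_x)-b_x\|\le1/8$. Hence $\|\Theta(p_x)-p_x\|\le1/4$.

Put $\theta=1/(4N_Y(2R_0))$. Since $p_x$ is positive, $|(p_x)_{yy'}|<\theta$ for $y,y'\notin Z_x$. The operator $\Theta(p_x)$ has propagation at most $2R_0$. By (2.1), its compression to $\ell_2(Y\setminus Z_x)$ has norm at most $1/4$. Therefore
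$$\|\chi_{Y\setminus Z_x}p_x\|^2=\|\chi_{Y\setminus Z_x}p_x\chi_{Y\setminus Z_x}\|\le\tfrac12.$$
This proves (4.3). In particular $\chi_{Z_x}$ is injective on $\operatorname{ran}p_x$, so $Z_x$ is infinite.

Given $r$, use Lemma 4.1 to choose $s$ such that each $\Phi(e_{xx'})$ with $d(x,x')\le r$ is within $\sqrt\theta/2$ of an operator of propagation at most $s$. Let $d(x,x')\le r$ and $y\in Z_{x'}$. The vector $\Phi(e_{xx'})\delta_y$ lies in $\operatorname{ran}p_x$ and has squared norm $(p_{x'})_{yy}\ge\theta$. By (4.3),
$$\|\chi_{Z_x}\Phi(e_{xx'})\delta_y\|\ge\sqrt{\theta/2}>\sqrt\theta/2.$$
Hence $d(y,Z_x)\le s$. By symmetry, $d_H(Z_x,Z_{x'})\le s$.

It remains to make the sets disjoint. Choose $t$ such that each $p_x$ is within $\theta/4$ of an operator of propagation at most $t$. Let $B_x$ be a maximal subset of $Z_x$ whose distinct points are more than $t$ apart. Then $d_H(B_x,Z_x)\le t$, and $B_x$ is infinite.

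The operator $\chi_{B_x}p_x\chi_{B_x}$ is within $\theta/4$ of a diagonal operator, and hence within $\theta/2$ of its own diagonal. So
$$\chi_{B_x}p_x\chi_{B_x}\ge(\theta/2)\chi_{B_x}.$$
Apply Lemma 4.2 and put $Y_x=\iota(\{x\}\times B_x)$. These sets are infinite and pairwise disjoint, and $d_H(Y_x,Z_x)\le t+R$. This completes the proof of Theorem B. ∎

## 5. Proof of Corollary C

(1) An injective coarse map induces an embedding by [BFV, Theorem 1.2(1)]. Conversely, given an embedding, take the sets $Y_x$ from Theorem B. Choose $s$ with $d_H(Y_x,Y_{x'})<s$ for all adjacent $x,x'$. Root the tree and, moving away from the root, choose $f(x)\in Y_x$ within $s$ of the image of the parent of $x$. Then $f$ is $s$-Lipschitz. It is injective because the sets $Y_x$ are disjoint.

(2) Combine Theorem A with part (1) for the tree $\mathbb F_2$.

(3) The function $N_Y$ is submultiplicative on $\mathbb N$, so $\mu=\lim_nN_Y(n)^{1/n}=\inf_nN_Y(n)^{1/n}$ exists. If $\mu>1$, choose an integer $C$ with $\mu^C\ge N_X(1)$. Then
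$$N_X(n)\le N_X(1)^n\le\mu^{Cn}\le N_Y(Cn).$$

If $\mu=1$, then $Y$ has property A [T]. Indeed, for each $t>0$ the vectors $\eta_y=e^{-t\,d(y,\cdot)}$ have norm at least $1$ and uniformly small $\ell_2$-tails. They satisfy $\|\eta_y-\eta_{y'}\|\le(e^{tr}-1)\|\eta_y\|$ for $d(y,y')\le r$. Take $t$ small, truncate and normalize.

Theorem B now gives pairwise disjoint nonempty sets $Y_x$. Since $X$ is a connected graph, there is an integer $C$ with $d_H(Y_x,Y_{x'})\le C\,d(x,x')$. For $y\in Y_x$, the ball $B(y,Cn)$ meets $Y_{x'}$ for every $x'\in B(x,n)$. Hence $|B(x,n)|\le N_Y(Cn)$.

The statement about $\mathbb Z^m$ and $\mathbb Z^n$ follows by comparing degrees of growth, and from the inclusion $\mathbb Z^m\subseteq\mathbb Z^n$ when $m\le n$. ∎

## 6. Proof of Theorem D

We attach distinguishable trees to long cycles and pass to double covers.

### The spaces

Define integers $d_j$ and rooted trees $T_j$ recursively, starting with $d_1=2$. The tree $T_j$ is the complete binary tree of depth $d_j$, with every edge replaced by a path of length $d_j$. Put $t_j=|T_j|$ and $d_{j+1}=t_j+1$. Then $d_j\ge j$ and $t_j\ge2^{d_j}$, and $T_j$ lies within distance $d_j^2$ of its root.

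Split the positive integers into consecutive blocks $I_3,I_4,\dots$ with $|I_n|=n$. Put $L_n=\max_{j\in I_n}t_j$, and label the trees $T_j$, $j\in I_n$, by the elements of $\mathbb Z/n$.

- The graph $X_n$ is the cycle $\mathbb Z/nL_n$, with the tree labelled $i$ attached by its root at $iL_n$.
- The graph $Y_n$ is the cycle $\mathbb Z/2nL_n$, with a copy of the tree labelled $i$ attached at each of $iL_n$ and $(i+n)L_n$.

Let $X$ and $Y$ be coarse disjoint unions of the $X_n$ and of the $Y_n$. This means that each component carries its path metric, and that the distance from the $n$-th component to its complement tends to infinity. All degrees are at most $4$, so $X$ and $Y$ are spaces in our sense.

Cutting each cycle into two halves shows that each of $X$ and $Y$ is the union of two coarse disjoint unions of trees. By the finite union theorem [BD], both have asymptotic dimension at most one.

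### The embedding

Let $\kappa:Y\to X$ be the natural double cover and $\tau$ its deck involution. For $y\in Y_n$ put
$$\omega(y)=\exp\big(\pi\sqrt{-1}\,m/(nL_n)\big),$$
where $m$ is the cycle vertex nearest to $y$. Then $\omega\circ\tau=-\omega$. Hence
$$W(\xi,\eta)(y)=\frac{\xi(\kappa y)+\omega(y)\eta(\kappa y)}{\sqrt2}$$
defines a unitary $W:\ell_2(X)\oplus\ell_2(X)\to\ell_2(Y)$. The unital injective $*$-homomorphism $\Phi(a)=W(a\oplus a)W^*$ has rank two, and
$$\Phi(a)_{yy'}=\tfrac12\big(1+\omega(y)\overline{\omega(y')}\big)\,a_{\kappa y,\kappa y'}.$$

Let $a$ have propagation at most $r$. To show that $\Phi(a)\in C_u^*(Y)$, we may subtract a finite matrix and assume that $a$ is block diagonal with respect to the $X_n$. Each row and column of $\Phi(a)$ has at most $2N_X(r)$ nonzero entries.

Suppose that $y,y'\in Y_n$, that $d(y,y')>r$, and that $\Phi(a)_{yy'}\ne0$. Lifting a shortest path from $\kappa y$ to $\kappa y'$ gives $d(y,\tau y')\le r$. Therefore
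$$|1+\omega(y)\overline{\omega(y')}|=|\omega(y)-\omega(\tau y')|\le\frac{\pi r}{nL_n}.$$
So the entries of $\Phi(a)$ with $d(y,y')>r$ form a block diagonal operator whose finite blocks tend to zero in norm. Thus $\Phi(a)$ is the sum of an operator of propagation at most $r$ and a compact operator. It follows that $\Phi(C_u^*(X))\subseteq C_u^*(Y)$.

### There is no uniformly finite-to-one coarse map

Suppose that $f:X\to Y$ is such a map. Choose an integer $K\geq 1$ such that $f$ is at most $K$-to-one and is $K$-Lipschitz on every $X_n$. We have $|f(X_n)|\to\infty$, and all but finitely many components of $Y$ are more than $K$ away from their complements. So for large $n$, the set $f(X_n)$ lies in a single component $Y_m$.

Let $j\in I_n$, let $o_j\in X_n$ be the root of $T_j$, and put $\rho=Kd_j^2$. For large $n$ we have $t_j>4\rho$. The ball $B$ of radius $\rho$ about $f(o_j)$ in $Y_m$ contains $f(T_j)$, so
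$$|B|\ge2^{d_j}/K.\tag{6.1}$$

We claim that, for large $n$, the ball $B$ meets a copy of $T_j$. Suppose not, and count the points of $B$.

- At most $4\rho+1$ of them lie on the cycle.
- At most $2\sum_{l<j}t_l\le2jd_j\le2\rho$ of them lie in copies of trees $T_l$ with $l<j$.
- If $B$ meets a copy of $T_l$ with $l>j$, then $L_m\ge t_l>4\rho$, so $B$ meets no other attached tree. The intersection lies in a ball of radius $2\rho$ in $T_l$. Since $d_l>4\rho$, that ball contains at most one vertex of degree three of $T_l$. It therefore has at most $6\rho+1$ points.

Hence $|B|\le14\rho=14Kd_j^2$. This contradicts (6.1) for large $n$ and proves the claim.

Consequently $m=n$, and $f(o_j)$ is within $\rho+d_j^2\le L_n$ of one of the two lifts of $o_j$. So there is a section $s:\mathbb Z/n\to\mathbb Z/2n$ of reduction modulo $n$ such that
$$d\big(f(iL_n),\,s(i)L_n\big)\le L_n\qquad(i\in\mathbb Z/n).$$

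Since $f$ is $K$-Lipschitz on $X_n$, the points $s(i)$ and $s(i+1)$ are at distance at most $K+2$ in $\mathbb Z/2n$. Their difference is $1$ or $n+1$, and the second value would put them at distance $n-1$. For $n>K+3$ we conclude that $s(i+1)-s(i)=1$ for all $i$. Summing over $i\in\mathbb Z/n$ gives $0=n$ in $\mathbb Z/2n$, a contradiction. ∎
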